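\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\allowdisplaybreaks

\begin{document}

\title{The Bailey Transform and Lemma for every root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $A_\ell$ and $C_\ell$ Bailey Transform and Lemma of Milne and Lilly to a family covering every irreducible root system. The kernel of the lemma is an explicit product, with two free parameters in type $A$ and one in types $B$, $C$, $D$, and $BC$. The family contains both Milne--Lilly lemmas, and it restores the free parameters missing from the $A_2$ lemma of Andrews, Schilling, and Warnaar and the $B_2$ lemma of Ding and Sun. For reduced root systems and Weyl invariant product multipliers, we prove that these numbers of parameters are optimal and that the exceptional types admit none. We also give an elliptic well-poised lemma that covers both the Milne--Lilly and the Andrews--Schilling--Warnaar matrices.
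\end{abstract}

\maketitle

\section{Introduction}

This paper extends the Bailey Transform and Bailey Lemma of Milne and Lilly \cite{ML92,ML95} to all irreducible root systems, and determines how many free parameters the resulting lemma can carry. The classical case, as formulated by Andrews \cite{An}, is $A_1$. It has two parameters $\rho$ and $\sigma$. The limit $\rho,\sigma\to\infty$ suffices for the Rogers--Ramanujan identities, but the parameters are needed for Watson's transformation and its iterates.

Since 1992 the higher rank theory has followed two lines. The first keeps the matrices of Milne and Lilly. Their $C_\ell$ lemma has produced character formulas and Rogers--Ramanujan identities \cite{BW,GOW}. Bhatnagar and Schlosser \cite{BS} lifted this line to elliptic well-poised (WP) Bailey pairs, and Coskun \cite{Co} found an elliptic $BC_n$ lemma for a different kind of series.

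The second line began with the $A_2$ lemma of Andrews, Schilling, and Warnaar \cite{ASW}, whose kernel is built from the Cartan matrix. Warnaar \cite{Wa} extended it to a Bailey tree, and Ding and Sun \cite{DS1,DS2} recently found a $B_2$ analogue. The fermionic recursion of Feigin, Feigin, Jimbo, Miwa, and Mukhin \cite{FFJMM} gives a chain of this kind for any reduced root system; see \cite[\S9]{Wa} for type $A$. These chains generalize only the limit $\rho,\sigma\to\infty$. The two lines are described as distinct in both \cite{ASW} and \cite{BS}.

We show that they are the two ends of one family, indexed by a root system $R$ and an integer $k$. The case $k=\ell$ contains the results of Milne and Lilly, and $k=1$ is the second line. For every classical $R$ and every $k$ we prove a Bailey Lemma with free parameters and a product kernel. One might hope for two parameters in every type. We prove that, in the natural class of multipliers, this is false, and that our lemma has as many parameters as possible. For the exceptional types only the limiting lemma survives, and that lemma is a reformulation of \cite{FFJMM}.

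Our method is to show that the kernel commutes with its own limiting case. Some ingredients come from the $q$-Toda chain. The matrices $P^\pm$ in \S3 are discrete versions of the type $A$ Baxter operators of Schrader and Shapiro \cite{SS}, who proved the corresponding commutation. The matrix $D$ is a $q$-Whittaker limit of Macdonald's operator, and its $q$-commutation rule is familiar from the work of Di Francesco and Kedem \cite{DK}. Baxter operators of the other classical types are known for the undeformed Toda chain \cite{GLO,BDK}. To our knowledge the product kernels below are new outside the Milne--Lilly cases, as is the optimality theorem. We do not construct the initial Bailey pairs that would turn these chains into Andrews--Gordon identities in every rank. That problem, posed in \cite[\S9]{Wa}, is not solved here; see \cite{HLO} for higher rank identities obtained by other means.

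\section{Results}

Let $0<q<1$, and let all other parameters be generic. Put $(z;q)_\infty=\prod_{j\ge0}(1-zq^j)$ and $(z)_n=(z;q)_n=(z;q)_\infty/(zq^n;q)_\infty$ for $n\in\mathbb Z$.

Let $R$ be an irreducible root system with simple roots $\alpha_1,\dots,\alpha_\ell$ and root lattice $Q$. We realize the classical systems in $\mathbb R^L$, with $L=\ell+1$ for $A_\ell$ and $L=\ell$ otherwise. Thus $\alpha_i=e_i-e_{i+1}$ for $i<L$, and
\[
\alpha_\ell=e_\ell,\quad 2e_\ell,\quad e_{\ell-1}+e_\ell,\quad e_\ell
\qquad\text{for}\qquad B_\ell,\quad C_\ell,\quad D_\ell\ (\ell\ge3),\quad BC_\ell .
\]
Put $q_i=q^{(\alpha_i,\alpha_i)/2}$, except that $q_\ell=q$ for $BC_\ell$. Put $J=\ell-1$ for $D_\ell$, and $J=L$ for the other classical types. Fix a generic point $x$ of the torus, so that $x^\mu=\prod_s x_s^{\mu_s}$ in the classical types. For $n,y\in Q$ write
\[
\gamma(y)=x^yq^{(y,y)/2},\quad n-y=\sum_i c_i\alpha_i,\quad
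Y_s=x_sq^{y_s},\quad d_s=\sum_{r\le s}(n_r-y_r).\tag{2.1}
\]

Fix $k$ with $1\le k\le\min(\ell,J)$; for exceptional $R$ take $k=1$. Write $y\preceq n$ if all $c_i\ge0$ and, when $k>1$, also $n_s\ge y_s$ for $s\le k$. Matrices in this section vanish outside the stated order. For $y\preceq n$ let
\[
E(n;y)=(q)_{d_k}\prod_{r,s=1}^k(qY_r/Y_s)_{n_r-y_r}^{-1}\ \prod_{i=k}^\ell(q_i;q_i)_{c_i}^{-1}.\tag{2.2}
\]
For $k=1$ this is $\prod_i(q_i;q_i)^{-1}_{c_i}$, which is also the definition for exceptional $R$.

\begin{definition}[$M$ and $M^*$ for $(R,k)$]
Summing over all chains $y=m_0\prec m_1\prec\dots\prec m_t=n$ with $t\ge0$, let
\begin{align*}
M(n;y)&=\sum\prod_{j=1}^t\frac{E(m_j;m_{j-1})\gamma(m_{j-1})}{\gamma(y)-\gamma(m_j)},\tag{2.3a}\\
M^*(n;y)&=\sum\prod_{j=1}^t\frac{E(m_j;m_{j-1})\gamma(m_{j-1})}{\gamma(n)-\gamma(m_{j-1})}.\tag{2.3b}
\end{align*}
\end{definition}

For $k=1$ and reduced $R$, the entries of $M$ are the fermionic sums of \cite{FFJMM}. The inversion is formal; compare \cite{FFJMM,DS2}.

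\begin{theorem}[Bailey Transform for $(R,k)$]
The matrices $M$ and $M^*$ are inverse:
\[
\sum_{y\preceq m\preceq n}M(n;m)M^*(m;y)=\delta_{n,y}.\tag{2.4}
\]
\end{theorem}

\begin{definition}[$(R,k)$-Bailey Pair]
Two sequences $A$ and $B$, indexed by $n\succeq0$, form an $(R,k)$-Bailey Pair if
\[
B_n=\sum_{0\preceq y\preceq n}M(n;y)A_y.\tag{2.5}
\]
\end{definition}

\begin{corollary}[Bailey Pair Inversion]
Relation \textup{(2.5)} is equivalent to
\[
A_n=\sum_{0\preceq y\preceq n}M^*(n;y)B_y.\tag{2.6}
\]
\end{corollary}

Let $u$ and $v$ be parameters, independent for $A_\ell$ and equal for the other classical types. Define
\begin{align*}
\Lambda(y)&=\prod_{s=1}^L\frac{(q^{1/2}x_s/u)_{y_s}}{(q^{1/2}vx_s)_{y_s}}(-u)^{y_s},\tag{2.7a}\\
V(n;y)&=w\prod_{s=1}^k\frac1{(q^{1/2}vY_s)_{n_s-y_s}}
\prod_{s=k+1}^J\frac{(uvq^{d_s})_{d_{s-1}}}{(q^{1/2}vY_s)_{d_s}(q^{1/2}u/Y_s)_{d_{s-1}}},\tag{2.7b}
\end{align*}
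where
\[
w=\begin{cases}
1&\text{for }A_\ell,\\
(-u;q^{1/2})_{c_\ell}&\text{for }B_\ell,\\
(u^2;q^2)_{c_\ell}&\text{for }C_\ell,\\
(-u)_{c_\ell}&\text{for }BC_\ell,\\
(u^2)_{c_{\ell-1}+c_\ell}\big/\bigl((q^{1/2}uY_\ell)_{c_\ell}(q^{1/2}u/Y_\ell)_{c_{\ell-1}}\bigr)&\text{for }D_\ell.
\end{cases}\tag{2.7c}
\]
As $u,v\to0$ we have $\Lambda\to\gamma$ and $V\to1$. For exceptional $R$ put $\Lambda=\gamma$ and $V=1$. Our main result is the following.

\begin{theorem}[Bailey Lemma for $(R,k)$]
If $A$ and $B$ form an $(R,k)$-Bailey Pair, then so do
\[
A'_n=\Lambda(n)A_n,\qquad B'_n=\sum_{0\preceq y\preceq n}E(n;y)V(n;y)\Lambda(y)B_y.\tag{2.8}
\]
\end{theorem}

For $k=1$ and $u=v=0$, the cases $A_2$ and $C_2\cong B_2$ of (2.8) are the chains of \cite{ASW} and \cite{DS1}. With the parameters restored, the $A_2$ kernel has
\[
EV=\frac{(uv)_{c_1+c_2}}{(q)_{c_1}(q^{1/2}vY_1)_{c_1}(q^{1/2}u/Y_2)_{c_1}\,(q)_{c_2}(q^{1/2}vY_2)_{c_2}(q^{1/2}u/Y_3)_{c_2}}.
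\]
At the other end of the family we recover \cite{ML92}.

\begin{proposition}[The Milne--Lilly cases]
Let $k=\ell$. Up to a rescaling of the two sequences, the following hold.

\textup{(a)} For $R=A_\ell$, \textup{(2.8)} is the $A_\ell$ Bailey Lemma of \cite{ML92}, and
\[
M(n;y)=\prod_{r=1}^\ell\prod_{s=1}^{\ell+1}(qY_r/Y_s)^{-1}_{n_r-y_r}.
\]

\textup{(b)} For $R=BC_\ell$, two successive applications of \textup{(2.8)}, with parameters $u$ and $u'$, give the $C_\ell$ Bailey Lemma of \cite{ML92}, as corrected in \cite[Lemma 4.1]{BW}.
\end{proposition}

We next ask whether more parameters are possible. Any multiplier $\Lambda$ has a unique kernel $K=M\Lambda M^*$ taking $B$ to $B'$, so the question is when $K$ is a product. Let $R$ be reduced, with Weyl group $W$, and let $k=1$. Take nonzero dominant weights $\mu_1,\dots,\mu_m$, numbers $r_j>0$ with $(\mu_j,Q)\subset r_j\mathbb Z$, signs $\eta_j$, and indeterminates $u_j$. Consider
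\[
\Lambda(y)=\gamma(y)\prod_{j=1}^m\prod_{\mu\in W\mu_j}(u_jx^\mu;q^{r_j})_{(\mu,y)/r_j}^{-\eta_j}.\tag{2.9}
\]
The multiplier (2.7a) has this form, with $m=2$ in type $A$ and $m=1$ in types $B$, $C$, and $D$.

\begin{theorem}[Optimality]
Let $\Lambda$ be as in \textup{(2.9)}. Suppose that for some simple root $\alpha$ the entry $K(\alpha;0)$ is a quotient of products of monomials and binomials in $x$ and the $u_j$. Then all $\eta_j=1$, and
\[
\sum_{j=1}^m\kappa_j\le2,\qquad\text{where }\ \kappa_j=\frac{|W\mu_j|\,(\mu_j,\mu_j)}{\ell\,r_j}.\tag{2.10}
\]
Hence $m\le2$ for $A_\ell$; $m\le1$ for $B_\ell$, $C_\ell$ $(\ell\ge2)$ and $D_\ell$ $(\ell\ge4)$; and $m=0$ for $E_6$, $E_7$, $E_8$, $F_4$, and $G_2$.
\end{theorem}

Finally, the two lines also meet at the elliptic level. Let $R=A_\ell$, $|p|<1$, and $\theta(z)=(z;p)_\infty(p/z;p)_\infty$. Define $[z]_j$ for $j\in\mathbb Z$ by $[z]_0=1$ and $[z]_{j+1}=\theta(zq^j)[z]_j$. Fix signs $\epsilon_1,\dots,\epsilon_\ell$. Write $y\le n$ if $\epsilon_s(n_s-y_s)\ge0$ for $s\le\ell$, and put $\|n\|=\sum_{s\le\ell}\epsilon_sn_s$. Let
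\begin{gather*}
U_+(z;n,y)=\prod_{i=1}^{\ell+1}[x_iq^{n_i}/z]_{y_i-n_i},\qquad U_-(z;n,y)=U_+(z/q;n,y)^{-1},\\
\Delta(y)=\prod_{1\le r<s\le\ell+1}Y_s\,\theta(Y_r/Y_s),\qquad
\lambda(y)=\prod_{i=1}^{\ell+1}\frac{[\sigma x_i]_{y_i}}{[\rho x_i]_{y_i}}.
\end{gather*}

\begin{definition}[Elliptic $M$ and $M^*$]
For $y\le n$ let
\begin{align*}
M_b(n;y)&=U_-(bq^{\|n\|};n,y)\prod_{s=1}^\ell U_{\epsilon_s}(x_sq^{n_s};n,y),\tag{2.11a}\\
M_b^*(n;y)&=\frac{\Delta(n)}{\Delta(y)}\,U_+(bq^{\|y\|};y,n)\prod_{s=1}^\ell U_{-\epsilon_s}(x_sq^{y_s};y,n).\tag{2.11b}
\end{align*}
\end{definition}

Put $b'=b\rho/\sigma$. For $y\le n$ define $m\in Q$ by $m_s=\min(n_s,y_s)$ for $s\le\ell$. Set $\nu_s=|n_s-y_s|$, $|\nu|=\nu_1+\dots+\nu_\ell$, $Z_i=x_iq^{m_i}$, $Z=Z_{\ell+1}$, $\xi=bq^{\|y\|}$, $\zeta=b'q^{\|n\|}$, and
\[
\Omega=\frac{[q\xi/\zeta]_{|\nu|}[\rho\xi]_{|\nu|}}{[q\xi/Z]_{|\nu|}[\rho\xi Z/\zeta]_{|\nu|}}
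\prod_{r=1}^\ell\frac{[qZ_r/Z]_{\nu_r}[\rho Z_rZ/\zeta]_{\nu_r}}{[qZ_r/\zeta]_{\nu_r}[\rho Z_r]_{\nu_r}}.
\]

\begin{theorem}[Elliptic WP Bailey Transform and Lemma]
The matrices $M_b$ and $M^*_b$ are inverse. If $B=M_bA$, then $B'=M_{b'}A'$, where
\[
A'_n=\lambda(n)A_n,\qquad B'_n=\sum_{0\le y\le n}M_{b'}(n;m)\lambda(m)M_b^*(m;y)\,\Omega\,B_y.\tag{2.12}
\]
\end{theorem}

Up to row and column factors, the choice $\epsilon=(-,\dots,-)$ gives the matrix $B^{(1)}$ of \cite{BS}, after replacing $x_i$ by $1/x_i$ and $y$ by $-y$. The choice $\ell=2$, $\epsilon=(+,-)$, $p=0$, $b\to\infty$ gives the type II matrix of \cite{ASW} in the same sense. This theorem is a rereading of Rosengren's summation \cite{Ro}, and its inversion should be compared with the general ones in \cite{RS}. What it adds to \cite{BS} is the freedom to mix the signs.

\section{Proofs}

We regard functions of $y$ as diagonal matrices.

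\begin{proof}[Proof of \textup{(2.4)} and \textup{(2.6)}]
Splitting off the last step of each chain in (2.3a), and the first step in (2.3b), gives
\[
E\gamma M=M\gamma,\qquad M^*E\gamma=\gamma M^*.\tag{3.1}
\]
Since $x$ is generic, $\gamma$ takes distinct values, so a matrix commuting with $\gamma$ is diagonal. This applies to the unitriangular matrix $M^*M$, which is therefore the identity.
\end{proof}

The Bailey Lemma asserts that $KM=M\Lambda$, where $K(n;y)=E(n;y)V(n;y)\Lambda(y)$. For exceptional $R$ this is (3.1). For classical $R$ it suffices to prove that
\[
K\text{ commutes with }E\gamma.\tag{3.2}
\]
Indeed, $M^*KM$ then commutes with $\gamma$, so it equals its diagonal part, which is $\Lambda$.

We now index matrices by $\mathbb Z^L$. Call a matrix triangular if it is supported where all $d_s\ge0$. Every matrix below is a shift of a triangular one, so all matrix products are finite sums. Let $T^\nu(n;y)=\delta_{n,y+\nu}$. Then
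\[
g(y)T^\nu=T^\nu g(y+\nu),\qquad\gamma T^\nu\gamma^{-1}=q^{(\nu,\nu)/2}T^\nu Y^\nu .
\]
On series $\sum T^\nu g_\nu(Y)$ with meromorphic coefficients there is an anti-automorphism $\iota$ with $\iota(T^\nu g(Y))=g(Y^{-1})T^\nu$. It satisfies $\iota(\gamma X\gamma^{-1})=\gamma^{-1}\iota(X)\gamma$.

Put $e(z)=1/(z)_\infty=\sum_jz^j/(q)_j$. If $\mathsf{BA}=q\mathsf{AB}$, then
\[
e(\mathsf A+\mathsf B)=e(\mathsf A)e(\mathsf B),\qquad e(\mathsf B)e(\mathsf A)=e(\mathsf A)e(-\mathsf{AB})e(\mathsf B).\tag{3.3}
\]
These are the identities of Sch\"utzenberger and of Faddeev and Volkov; see \cite{Ko}. We also use the two $q$-Chu--Vandermonde sums \cite[(II.7), (II.6)]{GR}:
\begin{align*}
\sum_{j=0}^d\frac{(-1)^jq^{\binom j2}(a)_j(c/a)^j}{(q)_j(q)_{d-j}(c)_j}&=\frac{(c/a)_d}{(q)_d(c)_d},\tag{3.4a}\\
\sum_{j=0}^d\frac{(-1)^jq^{\binom{j+1}2-jd}(a)_j}{(q)_j(q)_{d-j}(c)_j}&=\frac{a^d(c/a)_d}{(q)_d(c)_d}.\tag{3.4b}
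\end{align*}

Let $f(z)=(q^{1/2}z)_\infty$. For every integer $j$,
\[
f(q^jz)=\frac{f(z)}{(q^{1/2}z)_j},\qquad f(q^{-j}z)=f(z)(-z)^jq^{-j^2/2}(q^{1/2}/z)_j.\tag{3.5}
\]
Hence $\Lambda=\gamma F/F(0)$, where $F=\prod_{s\le L}f(vY_s)f(u/Y_s)$. For $1\le k\le J$ put
\begin{gather*}
F^+=\prod_{s\le k}f(vY_s),\qquad F^-=\prod_{s\le k}f(u/Y_s),\qquad G_k=\prod_{i<k}e(T^{\alpha_i}),\\
D=D^{(k)}=\sum_{s\le k}T^{e_s}\prod_{r\le k,\ r\ne s}\frac1{1-qY_s/Y_r},\qquad D'=\gamma D\gamma^{-1}.
\end{gather*}
The matrix $D'$ has the extra factor $q^{1/2}Y_s$ in its $s$th term, so
\[
(F^+)^{-1}DF^+=D-vD',\qquad F^-D'(F^-)^{-1}=D'-uD.\tag{3.6}
\]

\begin{lemma}
\textup{(a)} The entry $D^d(n;y)$ is $(q)_d\prod_{r,s\le k}(qY_r/Y_s)^{-1}_{n_r-y_r}$ if $n-y$ is a sum of $d$ vectors from $e_1,\dots,e_k$, and is zero otherwise.

\textup{(b)} There is an invertible triangular matrix $N_k$, involving only the first $k$ coordinates, such that $G_k\gamma N_k=N_k\gamma$ and $T^{e_k}N_k=N_kD$.

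\textup{(c)} $D'D=qDD'$.
\end{lemma}

\begin{proof}
Put $X_r=x_rq^{n_r}$ and, for $j\in\{k-1,k\}$,
\[
\Pi_{j,k}(n;y)=\prod_{r\le j}\prod_{s\le k}(qX_r/Y_s)_\infty\Big/\prod_{r,s\le k}(qY_r/Y_s)_\infty .
\]
This vanishes unless $n_r\ge y_r$ for all $r\le j$. Directly from the definitions,
\[
\sum_{s\le k}\Pi_{j,k}(n;y+e_s)D(y+e_s;y)=\Pi_{j,k}(n;y)\sum_{s\le k}\frac{\prod_{r\le j}(1-X_r/Y_s)}{\prod_{r\le k,\,r\ne s}(1-Y_r/Y_s)}.\tag{3.7}
\]
By partial fractions, the last sum is $1$ if $j=k-1$, and $1-\prod_{r\le k}X_r/Y_r=1-q^{d_k}$ if $j=k$. The case $j=k$ gives (a) by induction on $d$.

Part (b) implies (c). Indeed, conjugation by $G_k^{-1}N_k$ takes $D$ to $T^{e_k}$ and $D'$ to $q^{1/2}T^{e_k}Y_k$.

We prove (b) by induction on $k$, starting with $N_1=1$. Let $S_k(n;y)=\Pi_{k,k+1}(n;y)$ when $n-y\in\sum_{r\le k}\mathbb N(e_r-e_{k+1})$, and $S_k(n;y)=0$ otherwise. Put $\tau=T^{e_{k+1}}$. By (3.7) for $\Pi_{k,k+1}$, we have $\tau S_k=S_kD^{(k+1)}$. We claim also that
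\[
e(D\tau^{-1})\gamma S_k=S_k\gamma.\tag{3.8}
\]
Fix $y$, let $\delta_y$ be the corresponding unit vector, and take $v=q^{1/2}/Y_{k+1}$ in $F^+$. By (a), column $y$ of $S_k$ is a multiple of $\psi=F^+e(D\tau^{-1})\delta_y$. By (3.6), (c), and (3.3),
\[
e(D\tau^{-1})\gamma\psi=F^+e(D\tau^{-1})\,e(-vD'\tau^{-1})\,\gamma\, e(D\tau^{-1})\delta_y.
\]
Now $\gamma(D\tau^{-1})^d\delta_y=\gamma(y)q^{\binom d2}(vD'\tau^{-1})^d\delta_y$. Euler's expansion of $(-z)_\infty$ therefore gives $\gamma e(D\tau^{-1})\delta_y=\gamma(y)e(-vD'\tau^{-1})^{-1}\delta_y$, and (3.8) follows. Since $e(T^{\alpha_k})N_k=N_ke(D\tau^{-1})$, the matrix $N_{k+1}=N_kS_k$ satisfies (b).
\end{proof}

For $\beta=\sum_{i<k}d_i\alpha_i$ with $d_i\ge0$, and with $d_0=d_k=0$, define
\[
P^+=\sum_\beta T^\beta\frac{\prod_{s\le k}f(vq^{d_s}Y_s)}{\prod_{i<k}(q)_{d_i}},\qquad
P^-=\sum_\beta T^\beta\frac{\prod_{s\le k}f(uq^{d_{s-1}}/Y_s)}{\prod_{i<k}(q)_{d_i}}.
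\]

\begin{lemma}
\textup{(a)} $P^\pm G_k^{-1}=N_kF^\pm N_k^{-1}$.

\textup{(b)} Let $\nu=d_ke_k+\nu'$, where $d_k\ge0$ is now arbitrary and $\nu'$ is orthogonal to $e_1,\dots,e_k$. Let $g$ be a function of $y_{k+1},\dots,y_L$. Then
\[
P^+G_k^{-1}T^\nu gP^-=\sum_\beta T^{\beta+\nu}g\prod_{i<k}\frac{(uvq^{d_{i+1}})_{d_i}}{(q)_{d_i}}\prod_{s\le k}f(vq^{d_s}Y_s)f(uq^{d_{s-1}}/Y_s).
\]
\end{lemma}

\begin{proof}
The limit $a\to0$ of (3.4b) may be written as
\[
\sum_{j=0}^d\frac{(-1)^jq^{\binom j2}}{(q)_j(q)_{d-j}}f(q^{d-j}z)=\frac{(q^{d-1/2}z)^d}{(q)_d}f(q^dz).
\]
In $G_k^{-1}P^+$ and in $P^+G_k^{-1}$, the sums over the exponents of the $T^{\alpha_i}$ in $G_k^{-1}$ decouple. Each has the displayed form, with $d=d_i$ and with $z=vY_i$ or $z=vq^{d_{i+1}-d_i}Y_{i+1}$, respectively. Thus
\begin{align*}
G_k^{-1}P^+&=\sum_\beta T^\beta\prod_{i<k}\frac{(vq^{d_i-1/2}Y_i)^{d_i}}{(q)_{d_i}}\prod_{s\le k}f(vq^{d_s}Y_s),\\
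P^+G_k^{-1}&=\sum_\beta T^\beta\prod_{i<k}\frac{(vq^{d_{i+1}-1/2}Y_{i+1})^{d_i}}{(q)_{d_i}}\prod_{s\le k}f(vq^{d_s}Y_s).\tag{3.9}
\end{align*}
The ratio of corresponding terms is $Y^\beta q^{(\beta,\beta)/2}$, so $G_k^{-1}P^+=\gamma P^+G_k^{-1}\gamma^{-1}$. Applying $\iota$ and replacing $v$ by $u$ gives the same relation for $P^-$. These relations say that $P^\pm G_k^{-1}$ commutes with $G_k\gamma$. Its diagonal part is $F^\pm$, so (a) follows from Lemma 1(b).

For (b), use (3.9). Let $P^-$ contribute $j_i$, and $P^+G_k^{-1}$ contribute $d_i-j_i$, to the exponent of $T^{\alpha_i}$. After all shifts are moved to the left, the sums over the $j_i$ decouple. With $d=d_i$ and $z=vq^{d_{i+1}}Y_{i+1}$, the $i$th sum is
\[
\sum_{j=0}^d\frac{(zq^{-j-1/2})^{d-j}}{(q)_j(q)_{d-j}}f(q^{-j}z)f(uq^j/Y_{i+1})
=\frac{(uvq^{d_{i+1}})_d}{(q)_d}f(z)f(uq^d/Y_{i+1}).
\]
Here we used (3.5), and (3.4b) with $a=q^{1/2}/z$ and $c=q^{1/2}u/Y_{i+1}$. The factor left over is $f(vq^{d_1}Y_1)f(u/Y_1)$.
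\end{proof}

\begin{proof}[Proof of the Bailey Lemma]
We first reduce (3.2) to the case $k=J$. In type $A$ we allow $k=\ell+1$, where $E=1$ and $K=\Lambda$. Let $g_0=f(uY_\ell)f(u/Y_\ell)$ for $D_\ell$, and $g_0=1$ otherwise. Summing over $\nu=\sum_{i\ge k}c_i\alpha_i$ with $c_i\ge0$, and writing $d_s$ for the partial sums of $\nu$, put
\[
\Theta_k=\sum_\nu T^\nu\,\frac{w\,g_0}{\prod_{i\ge k}(q_i;q_i)_{c_i}}\prod_{s=k+1}^J(uvq^{d_s})_{d_{s-1}}f(vq^{d_s}Y_s)f(uq^{d_{s-1}}/Y_s).
\]
By Lemma 2(b), $P^+G_k^{-1}\Theta_kP^-=F^+_1\Theta_1F^-_1$, where $F_1^\pm$ denotes $F^\pm$ for $k=1$. By Lemmas 2(a) and 1(b),
\[
N_k^{-1}\bigl(F^+_1\Theta_1F^-_1\gamma\bigr)N_k=F^+\Theta F^-\gamma,\qquad\text{where }\Theta=N_k^{-1}\Theta_kN_k.
\]
The matrix $\Theta$ is obtained from $\Theta_k$ by replacing $T^{d_ke_k}$ with $D^{d_k}$. So Lemma 1(a) and (3.5) show that
\[
F^+\Theta F^-\gamma=F(0)K.\tag{3.10}
\]
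Setting $u=v=0$ turns $K$ into $E\gamma$, and $N_k$ does not depend on $u$ or $v$. Hence the pairs $(K,E\gamma)$ for different $k$ are simultaneously conjugate, and we may take $k=J$.

In type $A$ both matrices are now diagonal, and we are done. In the other types $v=u$. By (3.6) and (3.10), the assertion (3.2) becomes
\[
(F^+)^{-1}EF^+\cdot\gamma\Theta\gamma^{-1}=\Theta\cdot F^-\gamma E\gamma^{-1}(F^-)^{-1}.\tag{3.11}
\]
Let $h(z)=e(az)e(bz)$, where $a$ and $b$ commute with each other and with $D$ and $D'$. Lemma 1(c) and (3.3) give
\[
\begin{aligned}
h(D-uD')&=h(D)\,e(abuDD')\,h(-uD'),\\
h(D'-uD)&=h(-uD)\,e(abuDD')\,h(D').
\end{aligned}\tag{3.12}
\]

\emph{Types $B$, $C$, and $BC$.} Take $(a,b)=(1,q^{1/2})$, $(1,-1)$, and $(1,0)$, respectively. Then $E=h(D)$, and $\Theta=h(D)/h(-uD)$ by the $q$-binomial theorem. By (3.6) and (3.12), both sides of (3.11) equal $h(D)e(abuDD')h(D')$.

\emph{Type $D$.} Put $\tau=T^{e_\ell}$, $\tau'=\gamma\tau\gamma^{-1}$, and $h_\tau(z)=e(\tau z)e(\tau^{-1}z)$. Then $E=h_\tau(D)$ and $\Theta=\Theta(D)$, where, with $Y=Y_\ell$,
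\[
\Theta(z)=\sum_{c,c'\ge0}\frac{(u^2)_{c+c'}z^{c+c'}}{(q)_c(q)_{c'}}\,\tau^{c-c'}f(uq^cY)f(uq^{c'}/Y).
\]
We claim that, for a central variable $z$,
\[
\Theta(z)=h_\tau(z)\,g_0\,h_{\tau'}(-uz)^{-1},\qquad
\gamma\Theta(z)\gamma^{-1}=h_\tau(-uz)^{-1}g_0\,h_{\tau'}(z).\tag{3.13}
\]
Put $a_0=q^{1/2}Y/u$ and $b_0=q^{1/2}uY$. By (3.5), $g_0\tau'^{\,j}=\tau^jg_0(-u)^j(a_0)_j/(b_0)_j$ for all integers $j$. So the coefficient of $z^{c+c'}\tau^{c-c'}g_0$ in $h_\tau(z)g_0h_{\tau'}(-uz)^{-1}$ is
\[
\sum_{i=0}^c\sum_{j=0}^{c'}\frac{(-1)^{i+j}q^{\binom i2+\binom j2}u^{2i}}{(q)_i(q)_{c-i}(q)_j(q)_{c'-j}}\,\frac{(a_0)_{i-j}}{(b_0)_{i-j}}.
\]
Summing over $i$ by (3.4a), and then over $j$ by (3.4a) again, gives
\[
\frac{(u^2)_c}{(q)_c(b_0)_c}\sum_{j=0}^{c'}\frac{(-1)^jq^{\binom j2}(q^{1-c}/b_0)_j(u^2q^c)^j}{(q)_j(q)_{c'-j}(q/a_0)_j}
=\frac{(u^2)_{c+c'}}{(q)_c(q)_{c'}(b_0)_c(q/a_0)_{c'}}.
\]
This proves the first identity in (3.13). The second follows by applying $\iota$, which fixes $\tau$, $g_0$, and $\Theta(z)$, and then conjugating by $\gamma$.

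Equation (3.11) now reads $h_\tau(D-uD')\,\gamma\Theta\gamma^{-1}=\Theta\,h_{\tau'}(D'-uD)$. The matrices $D$ and $D'$ commute with $\tau$, $\tau'$, and $g_0$. By (3.12) with $ab=1$, and by (3.13), both sides equal $h_\tau(D)e(uDD')g_0h_{\tau'}(D')$.
\end{proof}

\begin{proof}[Proof of the Proposition]
(a) By (3.8), $M$ is $S_\ell$ with its columns normalized, which is the stated product. In terms of the parameters $a,\rho,\sigma$ of \cite{ML92}, put
\[
x_{\ell+1}=x_\ell/a,\qquad u=q^{1/2}x_\ell/\sigma,\qquad v=q^{1/2}a/\rho x_\ell.
\]
Then $M$ is \cite[(2.2a)]{ML92} up to column factors, and (2.8) is \cite[(2.7)]{ML92}.

(b) Put $t=uu'$ and $\Theta_u(z)=e(z)/e(-uz)$. By (3.6) and (3.10), the product of the two kernels is proportional to
\[
F^+_uF^+_{u'}\,\Theta_u(D-u'D')\,\Theta_{u'}(D'-uD)\,F^-_uF^-_{u'}\gamma^2 .
\]
By (3.3), the two middle factors are
\[
e(tD')^{-1}e(-uD)^{-1}e(D)e(-u'D')\quad\text{and}\quad e(-u'D')^{-1}e(tD)^{-1}e(-uD)e(D').
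\]
Their product is $e(t(D+D'))^{-1}e(D+D')$. By (3.6), conjugation by $\prod_sf(-Y_s)$ turns $D+D'$ into $D$. By Lemma 1(a) and the $q$-binomial theorem, the conjugated kernel has entries
\[
(t)_{d_\ell}\,t^{y_1+\dots+y_\ell}\prod_{r,s=1}^\ell(qY_r/Y_s)^{-1}_{n_r-y_r}\prod_{s=1}^\ell\frac{(q^{1/2}x_s/u)_{y_s}(q^{1/2}x_s/u')_{y_s}}{(q^{1/2}ux_s)_{n_s}(q^{1/2}u'x_s)_{n_s}}.
\]
Multiplied by $\prod_{r<s}(qx_rx_s)_{y_r+y_s}/(qx_rx_s)_{n_r+n_s}$, this is the corrected Milne--Lilly kernel, with their $\alpha=q^{1/2}/u$ and $\beta=q^{1/2}u'$. Its eigenvalues are distinct, and their lemma states that \cite[(2.3a)]{ML92} diagonalizes it. So that matrix equals $M$ up to row and column factors.
\end{proof}

\begin{proof}[Proof of Optimality]
Let $\alpha=\alpha_i$. By (2.3),
\[
K(\alpha;0)=\frac{1-\Lambda(\alpha)}{(1-q_i)(1-\gamma(\alpha))}.
\]
Put $z^\mu=x^\mu q^{(\mu,\alpha)/2}$, so that $\gamma(\alpha)=z^\alpha$. Let the reflection $s$ in $\alpha$ act by $z^\mu\mapsto z^{s\mu}$. Define
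\[
\Phi_j=\prod_{\mu\in W\mu_j,\ (\mu,\alpha)>0}(u_jq^{-(\mu,\alpha)/2}z^\mu;q^{r_j})_{(\mu,\alpha)/r_j},\qquad
\Phi=\prod_{\eta_j=1}\Phi_j\prod_{\eta_j=-1}s\Phi_j.
\]
Pairing $\mu$ with $s\mu$ in (2.9) gives $\Lambda(\alpha)=z^\alpha s\Phi/\Phi$. Therefore
\[
(1-q_i)\,\Phi\,K(\alpha;0)=H:=\frac{\Phi-z^\alpha s\Phi}{1-z^\alpha}.
\]
Here $H$ is a polynomial in the $u_j$ and a Laurent polynomial in $z$, and $H=1$ when all $u_j=0$.

Every binomial factors over $\mathbb C$ into irreducible binomials. By hypothesis and unique factorization, $H$ is a monomial times a product of binomials. Since its constant term in the $u_j$ is $1$, it is a product of factors $1-cu^az^\mu$, where $u^a$ is a monomial of positive degree. Hence the part of $H$ of highest total degree in the $u_j$ is a single monomial. This remains true when some of the $u_j$ are set to zero.

The highest term $\pi$ of $\Phi$ satisfies $s\pi=z^{-\kappa\alpha}\pi$ with $\kappa=\sum_j\eta_j\kappa_j$. Indeed, since $W$ acts irreducibly,
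\[
\sum_{\mu\in W\mu_j,\ (\mu,\alpha)>0}\frac{(\mu,\alpha)}{r_j}\cdot\frac{2(\mu,\alpha)}{(\alpha,\alpha)}
=\sum_{\mu\in W\mu_j}\frac{(\mu,\alpha)^2}{r_j(\alpha,\alpha)}=\kappa_j,
\]
and this is a positive integer. If $\kappa\ne1$, the highest part of $H$ is $\pi(1-z^{(1-\kappa)\alpha})/(1-z^\alpha)$, which has $|\kappa-1|$ terms. So $0\le\kappa\le2$. Keeping one $u_j$ at a time shows that every $\eta_j=1$. Keeping all of them gives (2.10).

Finally, choose a fundamental weight $\omega_h$ occurring in $\mu_j$ with coefficient $c\ge1$. Then $r_j\le c(\alpha_h,\alpha_h)/2$, $(\mu_j,\mu_j)\ge c^2(\omega_h,\omega_h)$, and $|W\mu_j|\ge|W\omega_h|$. Thus $\kappa_j\ge|W\omega_h|(C^{-1})_{hh}/\ell$, where $C$ is the Cartan matrix. The minimum of this bound over $h$ is $1$ in type $A$, and $2$ in types $B$, $C$, and $D$. For $G_2$, $F_4$, $E_6$, $E_7$, and $E_8$ it is $6$, $12$, $6$, $12$, and $60$.
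\end{proof}

\begin{proof}[Proof of \textup{(2.12)}]
Rosengren's $A_\ell$ elliptic Jackson sum \cite[Corollary 5.3]{Ro} can be stated as follows. Let $z_s^-=Z_s$ and $z_s^+=Z_sq^{\nu_s}$ for $s\le\ell$. Let $z^+_{\ell+1}=\xi$, $z^-_{\ell+1}=\zeta$, and $z^-_{\ell+2}=q/\rho$, and determine $z^+_{\ell+2}$ by $q\prod_tz_t^+=\prod_tz_t^-$. Then
\[
\sum_j\frac{\Delta(j)}{\Delta(m)}\prod_{t=1}^{\ell+2}U_+(z_t^+;m,j)\,U_-(z_t^-;m,j)=\Omega,\tag{3.14}
\]
summed over $j\in Q$ with $0\le j_s-m_s\le\nu_s$ for $s\le\ell$. This is the form displayed in \cite[\S4]{BS}, with $(a,b,c,d,x_r,N_r)=(1/Z,\zeta/Z,q/\rho Z,1/\xi,Z_r,\nu_r)$.

Consider $\sum_{y\le j\le n}M_{b'}(n;j)\lambda(j)M^*_b(j;y)$. Its range is that of (3.14). We have
\[
U_\pm(z;n,j)=U_\pm(z;n,m)U_\pm(z;m,j),\qquad\lambda(j)=U_+(1/\sigma;0,j)U_-(q/\rho;0,j).
\]
For each $s$, whatever the sign $\epsilon_s$, the two matrices together supply $U_+$ at the upper endpoint $z_s^+$ and $U_-$ at the lower endpoint $z_s^-$. So the summand, divided by its value at $j=m$, is the summand of (3.14) with $z^+_{\ell+2}=1/\sigma$. Since $|\nu|=\|n\|-\|y\|$, the balancing condition is $b'=b\rho/\sigma$. Therefore
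\[
(M_{b'}\lambda M_b^*)(n;y)=M_{b'}(n;m)\lambda(m)M_b^*(m;y)\,\Omega.
\]
When $\rho=\sigma$, $\Omega$ contains the factor $[q^{1-|\nu|}]_{|\nu|}$, which vanishes unless $n=y$. Hence $M_bM_b^*=1$. For general $\rho$ and $\sigma$ we obtain (2.12).
\end{proof}

\end{document}
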